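\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Gdim}{G-dim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ev}{ev}

\title{Total reflexivity is not an open condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The primes at which a finitely generated module has finite projective dimension form an open set. We prove that the corresponding statement for Gorenstein dimension is false, even on a normal variety: a maximal Cohen--Macaulay module of rank two on a normal affine threefold can fail to be totally reflexive at exactly a countably infinite set of closed points. The construction also gives a reflexive module $M$ over a normal surface singularity $R$ which has $\Ext^i_R(M,R)=0$ for all $i>0$ but is not totally reflexive.
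\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a finitely generated module over a commutative Noetherian ring $\Lambda$. The set of primes at which $M$ has finite projective dimension is open, because freeness of a syzygy is an open condition. Auslander and Bridger \cite{AB} defined the Gorenstein dimension $\Gdim M$ by replacing projective modules with \emph{totally reflexive} ones. These are the reflexive modules $G$ such that $\Ext^i(G,\Lambda)=0=\Ext^i(G^*,\Lambda)$ for every $i>0$. Much of the theory carries over. For instance, $\Gdim M$ is finite as soon as it is finite at every maximal ideal \cite{AIL}. However, the definition now involves infinitely many conditions, and one is led to ask:

\begin{question*}
Is the set of primes $\fp$ with $\Gdim_{\Lambda_\fp}M_\fp<\infty$ open in $\Spec\Lambda$?
\end{question*}

We show that the answer is no, even for normal Cohen--Macaulay varieties. The variety is the product of a smooth affine curve with the cone over a smooth curve of genus $7$ and degree $16$, and the module comes from a family of vector bundles.

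\begin{theorem}\label{main}
There are a three-dimensional normal Cohen--Macaulay domain $\Lambda$, finitely generated over $\CC$, and a maximal Cohen--Macaulay $\Lambda$-module $M$ of rank two, such that
\[
\{\fp\in\Spec\Lambda:\ \Gdim_{\Lambda_\fp}M_\fp=\infty\}
\]
is a countably infinite set of closed points. At all other primes $M$ is totally reflexive.
\end{theorem}

In particular the locus of finite Gorenstein dimension need not be constructible. The construction has two further consequences. The first is that restricting to local rings does not help.

\begin{corollary}\label{local}
There is a finitely generated module over a complete local normal Cohen--Macaulay domain of dimension four whose locus of infinite Gorenstein dimension has infinitely many minimal elements.
\end{corollary}

Both dimensions are the smallest possible for excellent normal rings (see \S\ref{sharp}). The second consequence comes from looking at a single special member of the family.

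\begin{corollary}\label{indep}
There are a two-dimensional normal graded domain $R$ and a reflexive $R$-module $M$ of rank two such that $\Ext^i_R(M,R)=0$ for all $i>0$, but $M$ is not totally reflexive. There is also an acyclic complex of finitely generated free $R$-modules whose dual is not acyclic.
\end{corollary}

Corollary \ref{indep} contradicts the main theorem of \cite{Yos}, which asserts that over a generically Gorenstein ring a complex of finitely generated projective modules is acyclic if and only if its dual is. We make no use of that paper, and we have not tried to locate the step of its argument that fails.

The closest earlier work known to us is that of Jorgensen and \c{S}ega \cite{JS1,JS2}, who proved that the conditions defining total reflexivity are independent over certain Artinian rings. In their examples, as in those of Gasharov and Peeva \cite{GP}, taking a syzygy multiplies a parameter by a scalar of infinite order. Takahashi and Watanabe \cite{TW} constructed totally reflexive modules of rank one from pencils on smooth curves. We deform a direct sum of two such modules and let the syzygy operator act on the deformation space. This operator is a composite of two involutions, one of which is the dual span construction studied by Butler \cite{But}. Infinite orbits of this kind are a familiar source of countable sets in birational geometry, where the involutions are Cremona transformations \cite{Les,LO}.

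We use the following standard facts about nonzero finitely generated modules over a Noetherian local ring $\Lambda$; see \cite{AB} and \cite{Chr}.
\begin{enumerate}
\item[(G1)] Finiteness of $\Gdim$ is preserved by localization, and always holds if $\Lambda$ is regular. A module has finite $\Gdim$ if and only if its syzygy does.
\item[(G2)] If $\Gdim M<\infty$, then
\[
\Gdim M=\depth\Lambda-\depth M=\max\{i:\Ext^i(M,\Lambda)\neq0\}.
\]
\item[(G3)] $\Gdim M$ is unchanged by flat local base change, and by reduction modulo an element of the maximal ideal that is regular on both $\Lambda$ and $M$.
\end{enumerate}

\section{The surface singularity}\label{cone}

Let $C$ be a smooth non-hyperelliptic complex curve of genus $3$. Fix line bundles $L$ and $N$ on $C$ of degrees $8$ and $-2$ such that $|N^{-2}|$ has a reduced member. They will be chosen more carefully in \S\ref{action}. Let $\pi:C'\to C$ be the double cover branched along this member, with $\pi_*\cO_{C'}=\cO_C\oplus N$. The curve $C'$ is smooth and connected of genus $7$. Put
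\[
R=\bigoplus_{j\ge0}H^0(C',\pi^*L^j).
\]
This is a two-dimensional normal domain, regular away from the vertex $R_+$.

In the rest of this section we extend scalars to an arbitrary field containing $\CC$, without changing the notation. For a vector bundle $E$ on $C$, set
\[
\Gamma(E)=\bigoplus_{j\in\ZZ}H^0\big(C',\pi^*(E\otimes L^j)\big)
=\bigoplus_{j\in\ZZ}\Big(H^0(E\otimes L^j)\oplus H^0(E\otimes N\otimes L^j)\Big).
\]
This is the module of sections of a vector bundle on the punctured spectrum of $R$. Hence it is finitely generated and reflexive, so maximal Cohen--Macaulay, and $\Gamma(E)^*=\Gamma(E^*)$. The functor $\Gamma$ is left exact.

Now let $E$ have rank $2$ and degree $8$. The same is then true of $E^\dagger=E^*\otimes L$, and Riemann--Roch gives $\chi(E)=4$ and $\chi(E\otimes N)=0$. Call $E$ \emph{good} if $E$ and $E^\dagger$ are both globally generated and have vanishing $H^1$. This is an open condition in families.

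A good bundle has $H^0(E^*)=0$. Indeed, a nonzero map $E\to\cO_C$ would be surjective by global generation, contradicting $H^1(E)=0$. Applied to $E^\dagger$, this gives $H^0(E\otimes L^{-1})=0$.

A \emph{chain} is a sequence $(E_n)_{n\in\ZZ}$ of good bundles, together with four-dimensional vector spaces $V_n$ and exact sequences
\begin{equation}\label{chain}
0\to E_{n+1}\otimes L^{-1}\to V_n\otimes\cO_C\to E_n\to0 .
\end{equation}
Dualizing gives sequences of the same form:
\begin{equation}\label{dualchain}
0\to E_n^\dagger\otimes L^{-1}\to V_n^*\otimes\cO_C\to E_{n+1}^\dagger\to0 .
\end{equation}
The left-hand terms have no sections, so $V_n=H^0(E_n)$ and $V_n^*=H^0(E_{n+1}^\dagger)$. We say that an index $n$ is \emph{special} if $H^0(E_n\otimes N)\ne0$, and \emph{cospecial} if $H^0(E_n^\dagger\otimes N)\neq0$.

\begin{lemma}\label{surj}
The map $V_n\otimes R\to\Gamma(E_n)$ is surjective if neither $n$ nor $n+1$ is special, and it is not surjective if $n$ is special. The map $V_n^*\otimes R\to\Gamma(E^\dagger_{n+1})$ is surjective if neither $n$ nor $n+1$ is cospecial.
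\end{lemma}

\begin{proof}
Since $H^0(N)=0$, the cokernel of the first map in degree $0$ is $H^0(E_n\otimes N)$. Suppose that $n$ and $n+1$ are not special. As $L$ is effective, $\Gamma(E_n)$ vanishes in negative degrees. In degree $j\ge1$ the cokernel embeds in
\[
H^1(E_{n+1}\otimes L^{j-1})\oplus H^1(E_{n+1}\otimes N\otimes L^{j-1}).
\]
This vanishes for $j=1$, because $E_{n+1}$ is good and $\chi(E_{n+1}\otimes N)=0$. Hence it vanishes for all $j\ge1$. The last assertion follows by the same argument from \eqref{dualchain}.
\end{proof}

Twist \eqref{chain} by $L^{-n}$, splice the resulting sequences, and apply $\Gamma$. We obtain a doubly infinite complex $X$ of free modules $X_n=V_n\otimes R(-n)$. By left exactness, the homology modules of $X$ are, up to shifts, the cokernels of the maps $V_n\otimes R\to\Gamma(E_n)$. Those of $X^*$ are the cokernels of the maps $V_n^*\otimes R\to\Gamma(E_{n+1}^\dagger)$.

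\begin{lemma}\label{criterion}
Consider a chain with no cospecial index. Then $X^*$ is acyclic, and the following hold.
\begin{enumerate}
\item[(a)] If no index is special, then $\Gamma(E_0)$ is totally reflexive.
\item[(b)] Suppose that exactly one index $k$ is special and that $k<0$. Then $X$ is not acyclic, $\Ext^i_R(\Gamma(E_0),R)=0$ for all $i>0$, and $\Gamma(E_0)$ has infinite Gorenstein dimension at $R_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{surj}, $X^*$ is acyclic, and in both cases $X_{\ge0}$ is a free resolution of $\Gamma(E_0)$. This gives the vanishing of $\Ext^i(\Gamma(E_0),R)$ for $i>0$. In case (a) the complex $X$ is also acyclic, so $\Gamma(E_0)$ is totally reflexive.

In case (b), let $G$ be the image of $V_k\otimes R\to\Gamma(E_k)$. It is a proper submodule by Lemma \ref{surj}, so $X$ is not acyclic. The quotient $\Gamma(E_k)/G$ is supported at the vertex, so $G$ has depth $1$ there. From the sequence
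\[
0\to\Gamma(E_{k+1})(-1)\to V_k\otimes R\to G\to0
\]
we see that $\Ext^1(G,R)$ is the cokernel of $V_k^*\otimes R\to\Gamma(E_{k+1}^\dagger)$, which is zero.

If $G$ had finite Gorenstein dimension at $R_+$, then (G2) would give $\Ext^1(G,R)\ne0$. So its Gorenstein dimension there is infinite. The indices $k+1,\dots,0$ are not special, so by Lemma \ref{surj} a shift of $\Gamma(E_0)$ is an iterated syzygy of $G$. We conclude by (G1).
\end{proof}

It remains to find a single family of bundles in which case (a) holds very generally, while case (b) occurs for infinitely many $k$.

\section{Syzygy actions}\label{action}

For a good bundle $E$ define
\[
\Omega E=\ker\big(H^0(E)\otimes\cO_C\to E\big)\otimes L,\qquad
\Omega^{-1}E=\big(\Omega(E^\dagger)\big)^\dagger .
\]
Both operations make sense in families, by cohomology and base change. By \eqref{chain} and \eqref{dualchain}, they are inverse to each other as long as the bundles involved are good. If all the iterates $E_n=\Omega^nE$ are defined and good, they form a chain.

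We now write line bundles additively, and denote the canonical bundle by $K$. By a \emph{pencil} we mean a globally generated line bundle of degree $4$ with vanishing $H^1$. A general line bundle of degree $4$ is a pencil. A pencil $A$ has $h^0(A)=2$, and the kernel of its evaluation map is $-A$. So if $A$, $B$, $A'=L-A$ and $B'=L-B$ are all pencils, then $\Omega$ exchanges the good bundles $A\oplus B$ and $A'\oplus B'$.

Put $\delta=A-B$, and assume that $\delta\ne0$. The spaces $H^1(\delta)$ and $H^1(-\delta)$ then have dimension two. The operation $\Omega$ takes an extension of $B$ by $A$ to an extension of $B'$ by $A'$, and so gives a map
\[
\gamma_A:H^1(\delta)\to H^1(-\delta),
\]
well defined up to a scalar.

To compute it, choose bases $a_0,a_1$ of $H^0(A)$ and $b_0,b_1$ of $H^0(B)$. Let $W\subset H^0(A+B)$ be the span of the products $a_ib_j$. The Koszul sequences of $(b_0,b_1)$ and $(a_0,a_1)$ are
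\begin{gather}
0\to A-B\to A^{\oplus2}\to A+B\to0,\label{kosb}\\
0\to B-A\to B^{\oplus2}\to A+B\to0.\label{kosa}
\end{gather}
Their connecting maps are isomorphisms
\[
\alpha:H^0(A+B)/W\to H^1(\delta),\qquad \beta:H^0(A+B)/W\to H^1(-\delta).
\]
Regard $f\in H^0(A+B)$ as a map $-B\to A$. Up to sign, the extension $E$ with class $\alpha(f)$ is the pushout of $0\to -B\to\cO_C^2\to B\to0$ along $f$. The kernel of its evaluation map $\cO_C^2\oplus\cO_C^2\to E$ is
\[
\{(u,w)\in\cO_C^2\oplus(-B):\ a_0u_0+a_1u_1=fw\}.
\]
This is the pullback of $0\to-A\to\cO_C^2\to A\to0$ along $f$, which has class $\beta(f)$. Thus $\gamma_A=\beta\alpha^{-1}$ up to a scalar. In particular $\gamma_A$ is a linear isomorphism, and it does not depend on $L$.

The next lemma says that this isomorphism is essentially arbitrary. Write $C-C\subset\Pic^0(C)$ for the surface of differences of two points.

\begin{lemma}\label{dominant}
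Fix $\delta\notin C-C$ and put $B=A-\delta$. The rational map
\[
\Pic^4(C)\dashrightarrow\PP\Hom\big(H^1(\delta),H^1(-\delta)\big)\cong\PP^3,\qquad A\mapsto[\gamma_A],
\]
is dominant.
\end{lemma}

\begin{proof}
It is enough to prove this for $\gamma_A^{-1}$. We first extend $\gamma_A^{-1}$ to the open set $U\subset\Pic^4(C)$ on which $B$ is a pencil and $H^1(A)=0$, allowing $A$ to have base points. On $U$ the map $\alpha$ is still an isomorphism, while \eqref{kosa} is only a complex.

Given a \v{C}ech $1$-cocycle $e$ for $B-A$, use $H^1(B)=0$ to write $(a_1e,-a_0e)$ as the coboundary of a $0$-cochain $(u_0,u_1)$. Then $a_0u_0+a_1u_1$ is a global section of $A+B$, well defined modulo $W$. This defines
\[
\lambda_A:H^1(-\delta)\to H^0(A+B)/W,
\]
which is $\beta^{-1}$ when $A$ is a pencil. The same recipe works over small affine open subsets of $U$ and commutes with passage to fibers. So $\kappa_A=\alpha\lambda_A$ depends algebraically on $A$, up to a nonzero scalar.

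Now take $A=A_0+p$, where $A_0=K-q$ and $p,q\in C$ are general. Then $H^1(A)=0$. By Serre duality, $B$ is a pencil if $\delta+q-p\notin C-C$. This holds for $p=q$, and hence for general $p,q$. Thus $A\in U$. Let $s_p,s_q$ be the canonical sections of $\cO_C(p),\cO_C(q)$. The bundle $A_0$ is globally generated, and $H^0(A)=s_pH^0(A_0)$. Therefore $W=s_pW_0$, where $W_0=H^0(A_0)\cdot H^0(B)$, and $\lambda_A$ factors as
\[
H^1(-\delta)\twoheadrightarrow H^1(p-\delta)\xrightarrow{\ \sim\ }H^0(A_0+B)/W_0\xrightarrow{\ s_p\ }H^0(A+B)/W .
\]
The middle map is the inverse of the connecting map of the Koszul sequence for $A_0$, and the last map is injective. Since $\delta\notin C-C$, we have $h^1(p-\delta)=1$. So $\kappa_A$ has rank one, and its kernel is spanned by the evaluation functional
\[
\ev_p\in H^0(K+\delta)^*=H^1(-\delta).
\]

To find its image, let $f\in H^0(A_0+B)$. Let $\alpha_0$ be the connecting map of \eqref{kosb} with $A_0$ in place of $A$, so that $\alpha(s_pf)=s_p\alpha_0(f)$. The class $\alpha_0(f)\in H^1(A_0-B)$ maps to zero in $H^1(A_0)^{\oplus2}$. Viewed as a functional on $H^0(B+q)$, it therefore kills $s_qH^0(B)$. If $z\in H^0(K-\delta)=H^0(B+q-p)$ vanishes at $q$, then $s_pz\in s_qH^0(B)$, so $\alpha(s_pf)$ kills $z$. Hence the image of $\kappa_A$ is spanned by
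\[
\ev_q\in H^0(K-\delta)^*=H^1(\delta).
\]

The maps $C\to\PP^1$ given by $|K+\delta|$ and $|K-\delta|$ are surjective, and $p$ and $q$ vary independently. So the closure of the image of $A\mapsto[\kappa_A]$ contains the quadric surface of all rank one maps. This closure is irreducible and also contains invertible maps. It is therefore all of $\PP^3$.
\end{proof}

We can now fix $L$ and $N$. Let $P$ and $P'$ be general effective divisors of degree $2$. Each has $h^0=h^1=1$. The difference $\delta=P-P'$ is a general point of $\Pic^0(C)$, so $\delta\notin C-C$. Cup product gives linear forms
\[
x:H^1(\delta)\to\Hom\big(H^0(P'),H^1(P)\big),\qquad
y:H^1(-\delta)\to\Hom\big(H^0(P),H^1(P')\big).
\]
Under Serre duality each is a product of two nonzero sections of line bundles, so $x$ and $y$ are nonzero.

Choose $(A,A')\in\Pic^4(C)\times\Pic^4(C)$ very general, and put
\[
B=A-\delta,\qquad B'=A'+\delta,\qquad L=A+A'=B+B',\qquad N=P-A .
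\]
Then $A,B,A',B'$ and $-2N$ are pencils, so the construction of \S\ref{cone} applies. We have
\begin{equation}\label{twists}
A+N=P,\qquad B+N=P',\qquad H^0(A'+N)=H^0(B'+N)=0,
\end{equation}
the last because $A'+N$ and $B'+N$ are general of degree $2$.

Let $\gamma=\gamma_A$. Let $\gamma':H^1(-\delta)\to H^1(\delta)$ be the corresponding map for extensions of $B'$ by $A'$, and put $\varphi=\gamma'\gamma$. By Lemma \ref{dominant} for $\delta$ and for $-\delta$, the pair $([\gamma],[\varphi])$ is a very general point of $\PP^3\times\PP^3$. The forms $x$ and $y$ do not depend on $(A,A')$. Consequently:
\begin{equation}\label{orbit}
\begin{gathered}
\text{the forms $x\varphi^k$, $k\in\ZZ$, are pairwise non-proportional,}\\
\text{and none of them is proportional to any $y\gamma\varphi^l$, $l\in\ZZ$.}
\end{gathered}
\end{equation}
Indeed, each of these countably many proportionalities is a proper closed condition on the pair of invertible maps $(\gamma,\varphi)$.

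\section{Proof of Theorem \ref{main}}

Let $E=A\oplus B$. Since $H^1(E)=0$, the Quot scheme of $\cO_C^4$ is smooth at the evaluation map $\cO_C^4\to E$, and its tangent space surjects onto $H^1(\End E)$. Let $T$ be a smooth connected affine neighborhood of this point, which we call $0$, and let $\cE$ be the universal quotient. Shrinking $T$, we may assume that $\cE$ is a family of good bundles.

For every $n\in\ZZ$, the family $\cE_n=\Omega^n\cE$ is defined and good over a neighborhood of $0$, which may depend on $n$. Its fiber at $0$ is $A\oplus B$ for $n$ even and $A'\oplus B'$ for $n$ odd.

The fibers of $\cE_n\otimes N$ have Euler characteristic zero. So near $0$ their cohomology is computed by a square matrix of functions vanishing at $0$. The linear part of this matrix is the cup product map $H^0\to H^1$ with the Kodaira--Spencer class; this is the usual description of generalized theta divisors, as in \cite{Las}. Let $\theta_n\in\cO_{T,0}$ be its determinant, and define $\theta_n^\dagger$ in the same way from $\cE_n^\dagger\otimes N$. Near $0$, these functions vanish exactly where $n$ is special and cospecial, respectively.

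\begin{lemma}\label{theta}
All the $\theta_n$ and $\theta_n^\dagger$ are nonzero. For each $k\in\ZZ$, the initial form of $\theta_{2k}$ at $0$ is an irreducible quadric. It divides neither the initial form of any other $\theta_n$, nor that of any $\theta_n^\dagger$.
\end{lemma}

\begin{proof}
By \eqref{twists}, $\theta_n$ is a unit for $n$ odd and $\theta_n^\dagger$ is a unit for $n$ even.

Write a first-order deformation of $E$ as
\[
(\sigma,\tau,\xi,\eta)\in H^1(\End A)\oplus H^1(\End B)\oplus H^1(\delta)\oplus H^1(-\delta).
\]
The associated map $H^0(P)\oplus H^0(P')\to H^1(P)\oplus H^1(P')$ has matrix
\[
\begin{pmatrix}a(\sigma)&x(\xi)\\ y(\eta)&b(\tau)\end{pmatrix}.
\]
Here $a$ and $b$ are nonzero linear forms, for the same reason as $x$ and $y$.

The operation $\Omega$ induces linear isomorphisms between the spaces of first-order deformations of $A\oplus B$ and of $A'\oplus B'$. These respect the four summands. For the first two, this is because $\Omega$ respects direct sums. The deformation $(0,0,\xi,0)$ is the extension over $\CC[\epsilon]/(\epsilon^2)$ with class $\epsilon\xi$. The computation of \S\ref{action}, with $\epsilon f$ in place of $f$, shows that $\Omega$ takes it to the extension with class $\epsilon\gamma(\xi)$. The fourth summand is treated symmetrically, and so is the passage from $A'\oplus B'$ back to $A\oplus B$. In particular, $\Omega^2$ acts on $H^1(\delta)$ by a multiple of $\varphi$.

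The operation $\dagger$ acts on first-order deformations by minus the transpose. So it carries $H^1(A'-B')=H^1(-\delta)$ to $H^1(B-A)=H^1(-\delta)$ by $-1$.

It follows that the quadratic terms of $\theta_{2k}$ and $\theta_{2l+1}^\dagger$ are pulled back, along the surjective Kodaira--Spencer map of $\cE$, from quadrics of the form
\[
\ell_1(\sigma)\ell_2(\tau)-\ell_3(\xi)\ell_4(\eta)
\]
with all $\ell_i\ne0$. The form $\ell_3$ is proportional to $x\varphi^k$ for $\theta_{2k}$, and to $y\gamma\varphi^l$ for $\theta^\dagger_{2l+1}$. Such a quadric has rank four, so it is irreducible. It determines $\ell_3$ up to a scalar, as one sees by setting $\sigma=\tau=0$. The lemma now follows from \eqref{orbit}.
\end{proof}

In particular $\theta_{2k}$ is a prime element of $\cO_{T,0}$, and it divides none of the other $\theta_n$ and none of the $\theta_n^\dagger$. For $k\ge1$, let $Z_k\subset T$ be the prime divisor through $0$ defined by $\theta_{-2k}$. Every neighborhood of $0$ meets $Z_k$ in a dense open subset. We conclude:
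\begin{enumerate}
\item[(i)] At a very general point of $T$, the fibers of the $\cE_n$ form a chain with no special and no cospecial index.
\item[(ii)] At a very general point of $Z_k$, they form a chain with no cospecial index, whose only special index is $-2k$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Embed $T$ in an affine space, and let $D\subset T$ be a very general linear section of dimension one. It is a smooth irreducible affine curve containing a point as in (i). For every $k\ge1$ it meets $Z_k$ in a point $t_k$ as in (ii). The $t_k$ are distinct, since their special indices differ. Remove from $D$ the finitely many points $t$ with $H^0(\cE_t\otimes N)\ne0$. None of the $t_k$ is removed. Put
\[
\Lambda=R\otimes_\CC\cO(D),\qquad M=\bigoplus_{j\ge0}H^0\big(C'\times D,\ \pi^*(\cE\otimes L^j)\big).
\]
The ring $\Lambda$ is a normal Cohen--Macaulay domain of dimension three, regular outside the curve $V(R_+)\cong D$. The module $M$ is finitely generated of rank two.

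For every $t\in D$, the bundle $\pi^*(\cE_t\otimes L^j)$ has no $H^1$ when $j\geq0$, and no $H^0$ when $j<0$. By cohomology and base change, $M$ is flat over $D$ with fibers $\Gamma(\cE_t)$. Hence $M$ is maximal Cohen--Macaulay. By (G3), its Gorenstein dimension at the maximal ideal $(R_+,t)$ equals that of $\Gamma(\cE_t)$ at $R_+$.

By Lemma \ref{criterion}(b), this is infinite for $t=t_k$. By Lemma \ref{criterion}(a), it is finite whenever (i) holds at $t$, which is the case for all but countably many $t\in D$. By (G1) it is then finite at the generic point of $V(R_+)$, as well as at all primes outside $V(R_+)$. Wherever it is finite it is zero, by (G2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
Take a smooth surface germ in $T$ through $0$ with very general tangent plane, and let $O\cong\CC[[u,v]]$ be its completed local ring. The initial forms in Lemma \ref{theta} restrict to nonzero binary forms on this plane, and that of $\theta_{-2k}$ is coprime to all the others. For each $k\geq1$, choose a height one prime $\fq_k\subset O$ containing $\theta_{-2k}$. It contains none of the other $\theta_n$ and none of the $\theta_n^\dagger$. In particular the $\fq_k$ are distinct.

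All the $\cE_n$ are defined and good over $\Spec O$. They give a chain as in Lemma \ref{criterion}(a) over the fraction field of $O$, and a chain as in Lemma \ref{criterion}(b) over the residue field of $\fq_k$. Define a module $M$ over $R\otimes_\CC O$ by the same formula as above, with $\Spec O$ in place of $D$. The preceding base change argument applies after localizing $O$ at $(0)$ or at $\fq_k$. It shows that $M$ has finite Gorenstein dimension at the prime $(R_+)$, and infinite Gorenstein dimension at $(R_+,\fq_k)$.

Now complete at $(R_+,u,v)$. By excellence, the result $\widehat R[[u,v]]$ is a normal Cohen--Macaulay domain of dimension four, regular outside $V(R_+)$. Its quotient by $R_+$ is $O$, so the ideals $(R_+)$ and $(R_+,\fq_k)$ remain prime. By (G3) the Gorenstein dimensions at these primes do not change. A prime strictly contained in $(R_+,\fq_k)$ either equals $(R_+)$ or is a regular point. So every $(R_+,\fq_k)$ is minimal in the locus of infinite Gorenstein dimension.
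\end{proof}

\begin{proof}[Proof of Corollary \ref{indep}]
Take $M=\Gamma(\cE_t)$ for a very general point $t\in Z_1$. It is reflexive of rank two, and the assertions about $M$ follow from (ii) and Lemma \ref{criterion}(b). By the same lemma, the complex $X^*$ is acyclic while its dual $X$ is not.
\end{proof}

\section{Remarks}

\subsection{The dimensions}\label{sharp}
The locus of infinite Gorenstein dimension is contained in the singular locus. An excellent normal domain of dimension at most two has only finitely many singular primes. The same is true of an excellent normal local domain of dimension three. So the dimensions in Theorem \ref{main} and Corollary \ref{local} cannot be lowered. Neither can the dimension in Corollary \ref{indep}, since a one-dimensional normal domain is regular.

\subsection{A question}
In the proof of Theorem \ref{main} we found closed points of finite Gorenstein dimension on the singular curve by avoiding a countable set. This argument is not available over a countable field.

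\begin{question*}
Let $\Lambda$ be a finitely generated $\overline{\mathbb Q}$-algebra, let $M$ be a finitely generated $\Lambda$-module, and suppose that $M$ has finite Gorenstein dimension at a prime $\fp$. Must $M$ have finite Gorenstein dimension at some maximal ideal containing $\fp$?
\end{question*}

\end{document}
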